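\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\natural}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\rHH}{\overline{\mathrm{HH}}}
\newcommand{\rH}{\overline{\mathrm{H}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cb}{\boldsymbol{\Omega}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Derived Poisson brackets and the Hodge filtration]
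{A short proof that cyclic derived Poisson brackets preserve the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic pairing on the Koszul dual coalgebra of a DG Lie algebra induces a Lie
bracket on the cyclic homology of its universal enveloping algebra. Berest,
Ramadoss and Zhang proved that this bracket preserves the Hodge filtration. We
give a short proof of their theorem, in full generality, from the
Poincar\'e--Birkhoff--Witt theorem, the Leibniz rule and the cyclic invariance of
traces. No Eulerian idempotents are used. The argument also covers the action on
Hochschild homology, and it shows that the bracket respects the parity of the
Hodge weight.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The universal enveloping algebra of a DG Lie algebra $\mfa$ over a field $k$ of
characteristic zero is the direct sum of the symmetric powers of $\mfa$. Its
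reduced cyclic homology inherits this splitting, in the form of a \emph{Hodge
decomposition}
\begin{equation}\label{hodge}
\rHC_\bullet(\U\mfa)\,\cong\,\bigoplus_{p\ge 1}\HC^{(p)}_\bullet(\mfa)
\end{equation}
(see \cite[Section 7]{BFPRW}). When $\mfa$ is Koszul dual to a cocommutative DG
coalgebra with a cyclic pairing, $\rHC_\bullet(\U\mfa)$ also carries a Lie bracket,
the \emph{derived Poisson bracket} of \cite{BCER}. Examples are the necklace
bracket and the Chas--Sullivan bracket \cite{ChS} of a simply connected closed
manifold.

The main theorem of Berest, Ramadoss and Zhang \cite{BRZ} relates these two
structures. The purpose of this paper is to give it a simpler proof. The
definitions are recalled in Section~\ref{s3.1}.

\begin{theorem}[{\cite[Theorems 1.3 and 3.3]{BRZ}}]\label{T1}
Let $\mfa$ be a DG Lie algebra that is Koszul dual to a cocommutative DG coalgebra
with a cyclic pairing. Then, for all $p,q\ge 1$,
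\begin{equation}\label{main}
\{\HC^{(p)}_\bullet(\mfa),\,\HC^{(q)}_\bullet(\mfa)\}\,\subseteq\,
\bigoplus_{r\le p+q-2}\HC^{(r)}_\bullet(\mfa)\,,
\end{equation}
so that $F_p:=\bigoplus_{r\le p+2}\HC^{(r)}_\bullet(\mfa)$ is a Lie algebra
filtration of $\rHC_\bullet(\U\mfa)$. Moreover,
\[
\{\HC^{(1)}_\bullet(\mfa),\HC^{(q)}_\bullet(\mfa)\}\subseteq\HC^{(q-1)}_\bullet(\mfa)\,,
\qquad
\{\HC^{(2)}_\bullet(\mfa),\HC^{(q)}_\bullet(\mfa)\}\subseteq\HC^{(q)}_\bullet(\mfa)\,.
\]
Hence $\HC^{(2)}_\bullet(\mfa)$ is a Lie subalgebra, and \eqref{hodge} is a
decomposition of modules over it.
\end{theorem}

The difficulty in Theorem~\ref{T1} is to show that the cyclic derivative $\partial$
on a free algebra lowers the Hodge weight by exactly one. In \cite[Lemma 6.2]{BRZ}
this is deduced from two results of Loday: the description of the
Poincar\'e--Birkhoff--Witt (PBW) projections as Eulerian idempotents \cite{L2}, and
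an identity in the group algebra of the symmetric group that relates these
idempotents to the cyclic norm \cite[(4.6.6.2)]{L}. A further induction
\cite[Lemma 6.1]{BRZ} then controls the action of derivations on symmetrized
products. The sequels \cite{RZ,BRZ2} build on these results.

We need none of these three steps. For an even Lie element $x$ one has
\[
\partial(x^p)\,=\,p\,\tr(x^{p-1}\,dx)\,.
\]
Under the trace, the brackets that make up $x$ can be moved from $dx$ onto
$x^{p-1}$, and bracketing with a Lie element does not change the weight. So
$\partial$ lowers the weight by one (Proposition~\ref{key}). Applying this to
\emph{both} arguments of the derived Poisson bracket, we find that the bracket of
elements of weights $p$ and $q$ is a sum of traces of products of elements of
weights $p-1$ and $q-1$. Theorem~\ref{T1} can be read off from this. The complete
proof consists of Section~\ref{s2} and the few lines of Section~\ref{s3.2}.

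Hochschild homology has a similar decomposition,
$\rHH_\bullet(\U\mfa)\cong\bigoplus_{q\ge0}\HH^{(q)}_\bullet(\mfa)$, and it is a Lie
module over $\rHC_\bullet(\U\mfa)$ by \cite{CEEY}. The companion of
Theorem~\ref{T1} for this module needs its own computation in \cite{BRZ}. In
Section~\ref{s3.3} we obtain it by adjoining free generators.

\begin{theorem}[{\cite[Theorem 3.4]{BRZ}}]\label{T2}
For $\mfa$ as in Theorem~\ref{T1}, $p\ge1$ and $q\ge0$,
\begin{equation}\label{mainhh}
\{\HC^{(p)}_\bullet(\mfa),\,\HH^{(q)}_\bullet(\mfa)\}\,\subseteq\,
\bigoplus_{r\le p+q-2}\HH^{(r)}_\bullet(\mfa)\,.
\end{equation}
If $p\le 2$, only the summand $r=p+q-2$ occurs.
\end{theorem}

The proofs also give a small refinement, which is not stated in \cite{BRZ} (see
Section~\ref{s3.4}).

\begin{proposition}\label{T3}
Only summands with $r\equiv p+q \pmod 2$ occur in \eqref{main} and \eqref{mainhh}.
\end{proposition}

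Several ingredients have earlier sources. The reduction to the cyclic derivative,
through formula \eqref{ham} below, is taken from \cite{BRZ}. Relation
\eqref{cocycle} also appears there, in Section~2.1 and in the treatment of
Hochschild homology; our observation is that it already yields the lemma on
$\partial$. Differentiating Lie words by means of the adjoint action is a standard
device (see, e.g., \cite{NQ}), and weight two is the case of Kontsevich's
symplectic geometry of free Lie algebras \cite{Ko}. The PBW decomposition of cyclic
words is treated directly in \cite[Section 3.1]{AKKN}. On the level of homology,
Proposition~\ref{key} is related to Kassel's description of the Connes differential
of $\U\mfa$ as a de Rham differential \cite{K}. For manifolds, F\'elix and Thomas
\cite{FT} studied how the loop product and the BV operator interact with the Hodge
decomposition. We use no result from these papers in proving Theorem~\ref{T1}.

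\subsection*{Notation}
Vector spaces are $\mathbb Z$-graded and may be infinite-dimensional. Elements in
formulas are homogeneous, $|x|$ is the degree of $x$, commutators are graded, and
$\pm$ denotes a Koszul sign. For an algebra $R$ and an $R$-bimodule $M$ we put
$M_\n:=M/[R,M]$, except that $R_\n:=R/(k+[R,R])$. The projections onto these
quotients are all denoted by $\tr$. Hodge components with an index out of range
are zero.

\section{Hodge decomposition for free algebras}\label{s2}

In this section, $V$ is any graded vector space, $R:=TV$ is its tensor algebra, and
$\LL\subset R$ is the free graded Lie algebra generated by $V$, so that $R=\U\LL$.

\subsection{Symmetrization and traces}
Put
\[
s(x_1,\dots,x_p)\,:=\,\frac1{p!}\sum_{\sigma\in S_p}\pm\,
x_{\sigma(1)}\cdots x_{\sigma(p)}\,,
\]
and let $R^{(p)}$ be the span of these elements with all $x_i\in\LL$. Thus
$R^{(0)}=k$ and $R^{(1)}=\LL$. We call $p$ the \emph{weight}. The PBW theorem
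\cite[Appendix B, Theorem 2.3]{Q} states that $s$ induces an isomorphism
$\Sym(\LL)\cong R$, so $R=\bigoplus_{p\ge0}R^{(p)}$. We have
\begin{equation}\label{pbw}
[R^{(p)},\LL]\subseteq R^{(p)}\,,\qquad
R^{(i)}R^{(j)}\subseteq\bigoplus_{r\le i+j}R^{(r)}\,.
\end{equation}
The first inclusion holds because bracketing with an element of $\LL$ is a
derivation that preserves $\LL$. The second holds because a product of elements of
$\LL$ differs from its symmetrization by shorter such products. As $\LL$ generates
$R$, we have $[R,R]=[R,\LL]$, and therefore
\begin{equation}\label{rnat}
R_\n=\bigoplus_{p\ge1}R^{(p)}_\n\,,\qquad
R_\n^{(p)}:=\tr R^{(p)}\cong R^{(p)}/[R^{(p)},\LL]\,.
\end{equation}

The formula for $s$ still makes sense when one entry lies in a bimodule.

\begin{lemma}\label{trace}
Let $M$ be an $R$-bimodule and $m\in M$. For $a,x,x_1,\dots,x_{p-1}\in R$,
\begin{align}
\tr\big(a\,[x,m]\big)&=\tr\big([a,x]\,m\big)\,,\label{tr1}\\
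\tr s(x_1,\dots,x_{p-1},m)&=\tr\big(s(x_1,\dots,x_{p-1})\,m\big)\,.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{tr1}, note that $a[x,m]-[a,x]m=(-1)^{|a||x|}[x,am]$. For \eqref{tr2},
rotate each of the $p!$ monomials on the left until $m$ stands last. With the
Koszul sign, this does not change its trace. Each of the $(p-1)!$ monomials ending
in $m$ then occurs $p$ times.
\end{proof}

\subsection{The cyclic derivative}
Let $\Omega^1R=R\otimes dV\otimes R$ be the free bimodule on a copy $dV$ of $V$, and
let $d:R\to\Omega^1R$ be the derivation of degree $0$ with $v\mapsto dv$. We
identify $\Omega^1R_\n$ with $R\otimes V$ by $\tr(a\,dv)=a\otimes v$. The
\emph{cyclic derivative} is $\partial:=\tr\circ\, d$. On words,
\begin{equation}\label{cyc}
\partial(v_1\cdots v_l)=\sum_{i=1}^l
(-1)^{|v_1\cdots v_i|\,|v_{i+1}\cdots v_l|}\;
v_{i+1}\cdots v_l\,v_1\cdots v_{i-1}\otimes v_i\,.
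\end{equation}

\begin{proposition}\label{key}
$\partial R^{(p)}\subseteq R^{(p-1)}\otimes V$ for all $p\ge1$.
\end{proposition}

\begin{proof}
Let $K$ be the graded subspace of those $x\in\LL$ for which
$\tr(R^{(p-1)}dx)\subseteq R^{(p-1)}\otimes V$. It contains $V$. Since
$d[x,y]=[x,dy]-(-1)^{|x||y|}[y,dx]$, identity \eqref{tr1} gives
\begin{equation}\label{cocycle}
\tr\big(a\,d[x,y]\big)=\tr\big([a,x]\,dy\big)-(-1)^{|x||y|}\tr\big([a,y]\,dx\big)\,.
\end{equation}
If $a\in R^{(p-1)}$ and $x,y\in\LL$, then $[a,x]$ and $[a,y]$ lie in $R^{(p-1)}$ by
\eqref{pbw}. So $K$ is closed under brackets, and $K=\LL$. For
$x_1,\dots,x_p\in\LL$, the Leibniz rule and \eqref{tr2} now give
\[
\partial\, s(x_1,\dots,x_p)=\sum_{i=1}^p\pm
\tr\big(s(x_1,\dots,\widehat{x_i},\dots,x_p)\,dx_i\big)\ \in\ R^{(p-1)}\otimes V\,.
\qedhere
\]
\end{proof}

A derivation of $R$ preserves $k+[R,R]$, so it acts on $R_\n$.

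\begin{corollary}\label{der}
Let $D$ be a homogeneous derivation of $R$ with $D(V)\subseteq R^{(m)}$, where
$m\ge0$. Then, for all $q\ge1$,
\begin{equation}\label{prod}
D\big(R^{(q)}_\n\big)\,\subseteq\,\tr\big(R^{(q-1)}R^{(m)}\big)\,\subseteq\,
\bigoplus_{r\le q+m-1}R_\n^{(r)}\,.
\end{equation}
If $m\le1$, then $D\big(R^{(q)}_\n\big)\subseteq R_\n^{(q+m-1)}$.
\end{corollary}

\begin{proof}
For $b\in R$ with $\partial b=\sum_j b_j\otimes w_j$ we have the chain rule
\[
\tr(Db)=\sum_j(-1)^{|D||b_j|}\tr\big(b_j\,D(w_j)\big)\,.
\]
Indeed, both sides are linear in $b$. When $b$ is a word, expand $Db$ by the Leibniz
rule, rotate each term until the differentiated letter stands last, and compare
with \eqref{cyc}. If $b\in R^{(q)}$, Proposition~\ref{key} lets us take all $b_j$ in
$R^{(q-1)}$. This proves the first inclusion in \eqref{prod}, and the second follows
from \eqref{pbw}. Finally, $R^{(q-1)}R^{(0)}=R^{(q-1)}$, and
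$\tr(R^{(q-1)}\LL)\subseteq R_\n^{(q)}$ by \eqref{tr2} with $M=R$.
\end{proof}

\section{Derived Poisson structures}\label{s3}

In this section we recall the objects that appear in Theorems~\ref{T1}
and~\ref{T2}, and we deduce both theorems from Section~\ref{s2}.

\subsection{Cyclic pairings}\label{s3.1}
Let $C$ be a coaugmented, conilpotent, cocommutative DG coalgebra, and put
$V:=\bar C[-1]$. The Lie and associative cobar constructions of $C$ are
$\LL=\cb_{\mathtt{Comm}}(C)$ and $R=\cb(C)=\U\LL$. Without their differentials, they
are the free algebras of Section~\ref{s2}. To say that $\mfa$ is \emph{Koszul dual}
to $C$ means that $\LL$ is a cofibrant resolution of $\mfa$. The differential
preserves $\LL$, so \eqref{rnat} is a direct sum of complexes. By definition,
$\HC^{(p)}_\bullet(\mfa)$ is the homology of
$\Sym^p(\LL)/[\LL,\Sym^p(\LL)]\cong R^{(p)}_\n$. The complex $R_\n$ computes
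$\rHC_\bullet(\U\mfa)$, and \eqref{hodge} is the homology of \eqref{rnat} (see
\cite[Section 7]{BFPRW}).

A \emph{cyclic pairing} of degree $n$ is a graded symmetric bilinear form of degree
$n$ on $\bar C$ that is compatible with the differential and satisfies
$\langle c',e\rangle c''=\pm\langle c,e''\rangle e'$ in Sweedler's notation. It
gives a form of degree $n+2$ on $V$. The associated bracket on $R$ is
\[
\{v_1\cdots v_l,\,w_1\cdots w_m\}=\sum_{i,j}\pm\langle v_i,w_j\rangle\,
w_1\cdots w_{j-1}\,(v_{i+1}\cdots v_l\,v_1\cdots v_{i-1})\,w_{j+1}\cdots w_m\,.
\]
It descends to a DG Lie bracket of degree $n+2$ on $R_\n$ (see
\cite[Theorem 15]{BCER} and \cite[Theorem 1.1]{CEEY}). The derived Poisson bracket
is the bracket that this induces on homology.

Comparing with \eqref{cyc}, we can restate the definition as follows. The operator
$D_a:=\{a,\mbox{--}\}$ is the derivation of $R$ of degree $|a|+n+2$ given on
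generators $w\in V$ by
\begin{equation}\label{ham}
D_a(w)=\pm\sum_i\langle v_i,w\rangle\,a_i\,,\qquad\text{where}\quad
\partial a=\sum_i a_i\otimes v_i\,.
\end{equation}
The signs of the rotations are already contained in $\partial a$. The remaining
sign depends only on $|a|$ and $|w|$, since $\langle v_i,w\rangle\ne0$ determines
$|v_i|$, and it will play no role.

\subsection{The Hodge filtration}\label{s3.2}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $a\in R^{(p)}$. By \eqref{ham} and Proposition~\ref{key},
\begin{equation}\label{dav}
D_a(V)\subseteq R^{(p-1)}\,.
\end{equation}
Corollary~\ref{der} with $m=p-1$ therefore gives
\[
\{R^{(p)}_\n,R^{(q)}_\n\}\subseteq\bigoplus_{r\le p+q-2}R^{(r)}_\n\,,
\qquad\text{and}\qquad
\{R^{(p)}_\n,R^{(q)}_\n\}\subseteq R^{(p+q-2)}_\n\quad\text{if }p\le2\,.
\]
Since \eqref{rnat} is a direct sum of complexes, the same inclusions hold in
homology. They are the inclusions claimed, and the first one says that
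$\{F_p,F_q\}\subseteq F_{p+q}$.
\end{proof}

\begin{remark}\label{anyform}
The inclusions in $R_\n$ hold for every homogeneous bilinear form on $V$. The
cyclicity of the pairing serves only to make the bracket a DG Lie bracket.
\end{remark}

\subsection{Hodge filtration on Poisson modules}\label{s3.3}
The reduced Hochschild homology of $\U\mfa$ is the homology of the cone of
\[
\beta:\ \Omega^1R_\n=R\otimes V\to R/k\,,\qquad b\otimes v\mapsto[b,v]
\]
(see \cite[Section 5]{BKR}). The summand $\HH^{(q)}_\bullet(\mfa)$ is the homology of
the subcomplex formed by $R^{(q)}\otimes V$ and the image of $R^{(q)}$ in $R/k$ (see
\cite[Section 2]{BRZ}). The module structure of \cite[Section 5]{CEEY} is the
following: $\tr a$ acts on $R/k$ by $D=D_a$, and on $\Omega^1R_\n$ by the Lie
derivative
\begin{equation}\label{lie}
\tr(b\,dv)\ \mapsto\ \tr(Db\;dv)+(-1)^{|D||b|}\tr\big(b\;d(Dv)\big)\,.
\end{equation}

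\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\tR:=T(V\oplus dV\oplus kz)$, where $z$ is a new generator of degree $0$, and
regard $\Omega^1R=R\cdot dV\cdot R$ as a subspace of $\tR$. Define
\[
\iota:\ R\oplus\Omega^1R_\n\to\tR_\n\,,\qquad
b\mapsto\tr(bz)\,,\quad b\otimes v\mapsto\tr(b\,dv)\,.
\]
This map is injective, because a cyclic word with exactly one letter from
$dV\oplus kz$ has exactly one rotation that ends in that letter. By \eqref{tr2}, it
sends $R^{(r)}$ and $R^{(r)}\otimes V$ into $\tR_\n^{(r+1)}$. So $\iota$ identifies
its source with a weight-graded subspace of $\tR_\n$, raising weights by one.

Let $a\in R^{(p)}$. Extend $D=D_a$ to a derivation $\tD$ of $\tR$ by
$\tD(dv):=d(Dv)$ and $\tD z:=0$. Under $\iota$, it induces $D$ on $R$ and the
operator \eqref{lie} on $\Omega^1R_\n$. The derivation $d$ sends Lie words to Lie
elements of $\tR$, and hence sends $R^{(p-1)}$ into $\tR^{(p-1)}$. Together with
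\eqref{dav}, this shows that $\tD$ maps all generators into $\tR^{(p-1)}$. By
Corollary~\ref{der} for $\tR$, it maps $\tR_\n^{(q+1)}$ into weights at most
$p+q-1$, and into weight exactly $p+q-1$ if $p\le2$. Subtracting one from the
weights and passing to homology proves the theorem.
\end{proof}

\subsection{Parity}\label{s3.4}
The following argument is an algebraic version of the reversal of loops, a familiar
symmetry of the Goldman bracket \cite{Go}.

\begin{proof}[Proof of Proposition~\ref{T3}]
Let $S$ be the antipode of $R$, that is, the graded anti-automorphism equal to $-1$
on $\LL$. It acts on $R^{(r)}$, and hence on $R_\n^{(r)}$, by $(-1)^r$. For
$b\in R^{(i)}$ and $c\in R^{(j)}$,
\[
S\tr(bc)=(-1)^{|b||c|}\tr(Sc\cdot Sb)=\tr(Sb\cdot Sc)=(-1)^{i+j}\tr(bc)\,.
\]
Thus only weights $r\equiv q+m-1\pmod 2$ occur in \eqref{prod}. Using this in the
two proofs above gives the proposition.
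\end{proof}

\subsection{Example}
Let $V$ have a basis $v,w$ in degree $0$, with the symplectic form
$\langle v,w\rangle=1$ and zero differential. Then $R_\n$ is a necklace Lie algebra,
and
\[
\{\tr v^3,\tr w^3\}=9\tr(v^2w^2)=9\tr s(v,v,w,w)-\tfrac32\tr\big([v,w]^2\big)\,.
\]
The two terms on the right are nonzero and have weights $4$ and $2$, as
Proposition~\ref{T3} allows. This is the example used in \cite[Section 3.5]{BRZ} to
show that the bracket need not preserve the decomposition \eqref{hodge}.

\section{Topological applications}\label{s4}

In this section we translate the results into string topology. The translation uses
two known comparison theorems, which we quote without proof. They were not used
above.

Let $X$ be a simply connected closed oriented manifold, with Quillen model $\mfa_X$
over $\Q$ and free loop space $LX$. Let $\rH^{S^1,(p)}_\bullet(LX)$ be the subspace
of the reduced rational equivariant homology of $LX$ on which, for every $N$, the
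$N$-th power map of loops acts by $N^p$. First, the standard isomorphism
$\rHC_\bullet(\U\mfa_X)\cong\rH^{S^1}_\bullet(LX)$ takes $\HC^{(p+1)}_\bullet(\mfa_X)$
onto $\rH^{S^1,(p)}_\bullet(LX)$ (see \cite[Theorem 4.2]{BRZ}, which rests on
\cite{BFG}). Second, it takes the bracket of Section~\ref{s3.1}, formed with the
Poincar\'e pairing on the dual of the Lambrechts--Stanley model \cite{LS}, to the
Chas--Sullivan bracket (see \cite[Section 5.5]{BCER} and \cite{BRZ2}).
Theorem~\ref{T1} and Proposition~\ref{T3}, with Remark~\ref{anyform}, now give the
following.

\begin{corollary}
For all $p,q\ge0$, the Chas--Sullivan bracket satisfies
\[
\big\{\rH^{S^1,(p)}_\bullet(LX),\ \rH^{S^1,(q)}_\bullet(LX)\big\}\ \subseteq\
\bigoplus_{j\ge0}\rH^{S^1,(p+q-1-2j)}_\bullet(LX)\,.
\]
If $p\le1$, only the summand $j=0$ occurs.
\end{corollary}

This contains parts (i) and (iii) of \cite[Theorem 1.4]{BRZ}. Part (ii) of that
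theorem is the corresponding translation of Theorem~\ref{T2}. It is conjectured in
\cite{BRZ} that only $j=0$ occurs for all $p$ and $q$, and this is proved in
\cite{BRZ2} for rationally elliptic $X$. Our argument does not settle the general
case.

\end{document}
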